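# A short proof that superpositions of Ramsey classes are Ramsey

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodirsky proved that the free superposition of two Ramsey classes with strong amalgamation is a Ramsey class. We give a finite, self-contained proof of less than a page. It applies the Ramsey property of each class once and uses strong amalgamation in a single extremal argument. It needs no assumption on the size of the signatures and no $\omega$-categoricity.

## 1. Introduction

All structures are finite and relational, and we use the same letter for a structure and its domain. We write $\operatorname{Emb}(A,B)$ for the set of embeddings of $A$ into $B$, and denote composition by juxtaposition.

The arrow $C\to(B)^A_r$ means that for every $\chi\colon\operatorname{Emb}(A,C)\to[r]$ there is $f\in\operatorname{Emb}(B,C)$ such that $\chi(fe)$ is the same for all $e\in\operatorname{Emb}(A,B)$. A class $\mathcal K$ is *Ramsey* if for all $A,B\in\mathcal K$ and $r\ge1$ some $C\in\mathcal K$ satisfies $C\to(B)^A_r$.

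A *strong amalgamation class* is a class $\mathcal K$ that is closed under isomorphisms and induced substructures and has the following property. For any embeddings $e_1\colon S\to T_1$ and $e_2\colon S\to T_2$ between members of $\mathcal K$, there are $U\in\mathcal K$ and embeddings $u_j\colon T_j\to U$ with
$$u_1e_1=u_2e_2\qquad\text{and}\qquad u_1(T_1)\cap u_2(T_2)=u_1e_1(S).$$
As in [1], $S$ may be empty.

Let $\mathcal K_1,\mathcal K_2$ have disjoint signatures $\sigma_1,\sigma_2$. For a $(\sigma_1\cup\sigma_2)$-structure $A$, write $A_i$ for its $\sigma_i$-reduct. The *free superposition* $\mathcal K_1\wedge\mathcal K_2$ is the class of all such $A$ with $A_1\in\mathcal K_1$ and $A_2\in\mathcal K_2$.

**Theorem 1.** *Let $\mathcal K_1$ and $\mathcal K_2$ be strong amalgamation classes with disjoint relational signatures. If both are Ramsey, then so is $\mathcal K_1\wedge\mathcal K_2$.*

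This contains both forms of the main theorem of [1]: Theorem 1.3, for finite signatures, and Theorem 1.5, for classes with $\omega$-categorical Fraïssé limits.

### Previous proofs

The case of two linear orders is due to Sokić (see [9]) and, independently, to Böttcher and Foniok [3]. The general theorem has been approached in several ways.

- **Bodirsky** [1] (see also [2]) passes to Fraïssé limits. After a change of signature, he identifies the limit of the superposition with the model-complete core of a full product. He then shows that model-complete cores inherit the Ramsey property. The proof in [1] also uses the Kechris–Pestov–Todorčević correspondence.
- **Sokić** [10, Corollary 2] gave a proof by finite combinatorics, obtaining the theorem from a more general sufficient condition on the two classes.
- **Hubička and Nešetřil** [6, §4.3.3] derive a variant that allows closures from their general theory of Ramsey classes, which rests on the partite construction.
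- **Mašulović** [8] proves a categorical variant for arbitrary first-order signatures, under a more demanding amalgamation hypothesis.
- **Hadek** [5, Proposition 5.13] gave the most recent proof I know. It combines an inductive amalgamation lemma with a transfer principle for a pair of functors. One of the functors comes from his generalised Kőnig lemma, which is proved by iterating the Ramsey property and applying Tychonoff's theorem.

### What is new

The contribution is the proof, not the statement. Bodirsky and Hadek each construct a global object that treats all finite structures coherently: a homomorphism from an infinite product in one case, a functor in the other. The point of this note is that no coherence is needed.

For given $A$, $B$ and $r$, it is enough to turn one finite family of maps from $B$ into a grid into embeddings. Any structure on the grid that does this is a Ramsey witness, and a single extremal choice produces one. Nothing has to be checked about the embeddings of $A$, because the colouring can be extended to all maps. The proof therefore needs no limit structures, cores, definable orders, rigidity, compactness or transfer principles, and it quotes no theorem.

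The two devices that remain are known, and both are proved in full below. The largest-image argument in Step 1 is adapted from the proof of [1, Lemma 3.3], where it is applied to homomorphisms into a homogeneous structure with injective relations. Step 2 is the classical argument for the product Ramsey theorem [4].

I know Sokić's proof only through summaries, such as those in [7, 8], and have not compared the two arguments line by line. In particular, I do not claim that this is the first finite proof.

## 2. Proof of Theorem 1

Strongly amalgamating two copies of $D$ over $D\setminus\{d\}$ gives the following.

> $(\ast)$ For $D\in\mathcal K_i$ and $d\in D$, there are $D'\in\mathcal K_i$ and embeddings $u,v\colon D\to D'$ that agree on $D\setminus\{d\}$ and satisfy $v(d)\notin u(D)$.

Let $A,B\in\mathcal K_1\wedge\mathcal K_2$ and $r\geq 1$. We may assume that $A$ embeds into $B$, since otherwise $B\to(B)^A_r$. Choose $D_1\in\mathcal K_1$ and then $D_2\in\mathcal K_2$ with
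$$
D_1\to(B_1)^{A_1}_{r},\qquad D_2\to(B_2)^{A_2}_{rm},\qquad\text{where } m=|\operatorname{Emb}(B_1,D_1)|.
$$
Let $X$ be the set $D_1\times D_2$. Write $\langle g,h\rangle$ for the map $z\mapsto(g(z),h(z))$, and put
$$
F=\{\langle f_1,f_2\rangle\colon B\to X \ \mid\ f_1\in\operatorname{Emb}(B_1,D_1),\ f_2\in\operatorname{Emb}(B_2,D_2)\}.
$$

**Step 1. There is $C\in\mathcal K_1\wedge\mathcal K_2$ with domain $X$ such that $F\subseteq\operatorname{Emb}(B,C)$.**

Fix $i\in\{1,2\}$. Call a map $p$ from $X$ to a member of $\mathcal K_i$ *good* if $pf$ is an embedding of $B_i$ for every $f\in F$. The projection $X\to D_i$ is good. As $X$ is finite, we can choose a good map $p\colon X\to D$ with $|p(X)|$ as large as possible.

Suppose that $p(x)=p(y)=d$ with $x\ne y$. Take $u,v$ from $(\ast)$ and define $q\colon X\to D'$ by
$$q(x)=v(d),\qquad q(z)=up(z)\quad\text{for } z\ne x.$$
Let $f\in F$. If $x\notin f(B)$, then $qf=upf$. If $x\in f(B)$, then $p$ sends no other point of $f(B)$ to $d$, because $pf$ is injective, and so $qf=vpf$. Thus $q$ is good. But $q(y)=u(d)$, so $q(X)=up(X)\cup\{v(d)\}$ is larger than $p(X)$, a contradiction.

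Hence $p$ is injective. Pulling back the relations of $D$ along $p$ makes $X$ a member of $\mathcal K_i$ into which every $f\in F$ embeds $B_i$. Doing this for $i=1$ and $i=2$ gives $C$, since the signatures are disjoint.

**Step 2. $C\to(B)^A_r$.**

Let $\chi\colon\operatorname{Emb}(A,C)\to[r]$, and extend $\chi$ arbitrarily to all maps $A\to X$. For each $h\in\operatorname{Emb}(A_2,D_2)$, apply the choice of $D_1$ to the colouring $g\mapsto\chi(\langle g,h\rangle)$. This gives a pair $(f_1,k)\in\operatorname{Emb}(B_1,D_1)\times[r]$ with
$$
\chi(\langle f_1e,h\rangle)=k\qquad\text{for all } e\in\operatorname{Emb}(A,B).
$$
Colour $h$ by one such pair. This uses at most $rm$ colours. So there is $f_2\in\operatorname{Emb}(B_2,D_2)$ such that all the maps $f_2e$, for $e\in\operatorname{Emb}(A,B)$, receive the same pair $(f_1,k)$.

By Step 1, $f=\langle f_1,f_2\rangle$ embeds $B$ into $C$, and
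$$
\chi(fe)=\chi(\langle f_1e,f_2e\rangle)=k\qquad\text{for all } e\in\operatorname{Emb}(A,B).\qquad\blacksquare
$$

## 3. Complements

Nothing in this section is needed for Theorem 1.

### Size of the witness and Ramsey degrees

The witness $C$ has exactly $|D_1|\,|D_2|$ points. The proof uses the Ramsey property only for the pairs $(A_1,B_1)$ and $(A_2,B_2)$. Step 1 does not use it at all, and holds for arbitrary $D_1\in\mathcal K_1$ and $D_2\in\mathcal K_2$. It therefore also bounds Ramsey degrees (compare [8]).

Write $C\to(B)^A_{r,t}$ if for every $r$-colouring of $\operatorname{Emb}(A,C)$ there is $f\in\operatorname{Emb}(B,C)$ such that the maps $fe$, for $e\in\operatorname{Emb}(A,B)$, take at most $t$ colours. Say that $A$ has *degree at most $t$* in $\mathcal K$ if such a $C\in\mathcal K$ exists for all $B\in\mathcal K$ and all $r$.

**Proposition 2.** *Let $\mathcal K_1,\mathcal K_2$ be strong amalgamation classes with disjoint signatures, and let $A\in\mathcal K_1\wedge\mathcal K_2$. If $A_i$ has degree at most $t_i$ in $\mathcal K_i$ for $i=1,2$, then $A$ has degree at most $t_1t_2$ in $\mathcal K_1\wedge\mathcal K_2$.*

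*Proof.* Given $B$ and $r$, choose $D_i\in\mathcal K_i$ with
$$D_1\to(B_1)^{A_1}_{r^{t_2},\,t_1},\qquad D_2\to(B_2)^{A_2}_{s,\,t_2},\qquad\text{where } s=r^{|\operatorname{Emb}(A_1,D_1)|}.$$
Take $C$ from Step 1. Let $\chi$ be an $r$-colouring of $\operatorname{Emb}(A,C)$, extended to all maps $A\to C$.

Colour each $h\in\operatorname{Emb}(A_2,D_2)$ by the function $g\mapsto\chi(\langle g,h\rangle)$ on $\operatorname{Emb}(A_1,D_1)$. For some $f_2\in\operatorname{Emb}(B_2,D_2)$, the colours of the maps $f_2e$ lie among $t_2$ functions $\varphi_1,\dots,\varphi_{t_2}$.

Now colour each $g\in\operatorname{Emb}(A_1,D_1)$ by the vector $(\varphi_1(g),\dots,\varphi_{t_2}(g))$. For some $f_1\in\operatorname{Emb}(B_1,D_1)$, the maps $f_1e$ receive at most $t_1$ vectors. Every value $\chi(\langle f_1,f_2\rangle e)$ is an entry of one of these vectors, so there are at most $t_1t_2$ such values. $\blacksquare$

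### Forgetting an order

The other transfer result of [1], its Proposition 1.6, also follows without $\omega$-categoricity or topological dynamics. Let $\mathcal{LO}$ be the class of finite linear orders.

**Proposition 3.** *Let $\mathcal K_1$, $\mathcal K_2$ and $\mathcal{LO}$ have pairwise disjoint signatures. If $\mathcal K_1$ and $\mathcal{LO}\wedge\mathcal K_2$ are Ramsey strong amalgamation classes, then $\mathcal K_1\wedge\mathcal K_2$ is Ramsey.*

*Proof.* Let $A,B\in\mathcal K_1\wedge\mathcal K_2$, where $A$ embeds into $B$, and let $r\ge1$. Choose $D\in\mathcal K_1$ with $D\to(B_1)^{A_1}_{|A|!}$, and order $D$ linearly in any way. Colour each $g\in\operatorname{Emb}(A_1,D)$ by the order that it pulls back to $A$, and take a monochromatic $f\in\operatorname{Emb}(B_1,D)$.

Expand $A$ to $A^<$ by the common colour, and expand $B$ to $B^<$ by the order pulled back along $f$. Then $\operatorname{Emb}(A^<,B^<)=\operatorname{Emb}(A,B)$.

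Theorem 1 gives $C^<\in\mathcal K_1\wedge(\mathcal{LO}\wedge\mathcal K_2)$ with $C^<\to(B^<)^{A^<}_r$. Let $C$ be its reduct without the order. Every colouring of $\operatorname{Emb}(A,C)$ restricts to a colouring of $\operatorname{Emb}(A^<,C^<)$, so $C\to(B)^A_r$. $\blacksquare$
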